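# Satellites in arbitrary characteristic and complexity, and the exact range of the Batyrev–Moreau conjecture

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field $k$, and let $B$ be a Borel subgroup with unipotent radical $U$.

Let $G/H$ be spherical. A nonzero point $v$ of its valuation cone $\mathcal V$ defines an embedding of $G/H$ whose boundary is a homogeneous divisor. The complement of the zero section in the normal bundle of this divisor is a homogeneous space $G/H_v$. The groups $H_v$, together with $H_0=H$, are the *satellites* of $H$.

### Known results

The main theorem of Batyrev and Moreau [BM, Theorem 1.1] says that, over $\mathbb C$, the conjugacy class of $H_v$ depends only on the smallest face of $\mathcal V$ containing $v$. In the language of boundary degenerations, this is also in Sakellaridis–Venkatesh [SV, §§2.4–2.5]. Knop and Krötz [KK, §12] prove a version over arbitrary fields of characteristic zero.

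These results assume characteristic zero and a sphericity condition. Sakellaridis and Wang [SW] point out that the related degeneration constructions can fail in positive characteristic, and impose their properties as assumptions.

Over $\mathbb C$, the satellites $H_I$ are indexed by the sets $I$ of spherical roots. Let $P$ be the virtual Poincaré polynomial, normalized by $P_{\mathbb A^1}(t)=t$, and put
$$R_I(z)=P_{G/H_I}(1/z)\,/\,P_{G/H}(1/z).$$
Conjecture 1.4 of [BM] asserts that every $R_I$ lies in $\mathbb Z[z]$. It is proved there for connected $H$ and for rank one. It fails in general: an earlier example of Brion and Peyre [BP, end of §2] has $P_{G/H}=t^4+t^2$, and gives $R_\varnothing=(1-z^2)^2/(1+z^2)$. I know of no previous characterization of the subgroups for which it holds.

### New results

We remove both the sphericity and the characteristic hypothesis from the main theorem of [BM]. We also determine exactly when the conjecture holds.

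Let $X$ be any irreducible $G$-variety and $K=k(X)$. All valuations are trivial on $k$. For a $G$-invariant valuation $v$, put
$$\operatorname{gr}_vK=\bigoplus_m\{v\ge m\}/\{v>m\},\qquad S_v=\operatorname{Frac}(\operatorname{gr}_vK).$$
Write $\operatorname{in}_vf$ for the initial form of $f\in K^*$.

A valuation is *geometric* if it is a nonnegative rational multiple of the order of vanishing along a prime divisor on a normal model. If it is nontrivial, $S_v$ is then the function field of the normal bundle of that divisor. Also $S_0=K$.

For a geometric valuation $\nu$ of $K^B$, let $\mathcal V(\nu)$ be the set of geometric $G$-invariant valuations of $K$ extending $\nu$. By a theorem of Knop, recalled in §2, it is a convex polyhedron. Every geometric invariant valuation lies in one of these polyhedra. In the spherical case $K^B=k$, and the only such polyhedron is $\mathcal V$.

**Theorem A.** *Let $k$ have any characteristic, and let $X$ be any irreducible $G$-variety. Suppose $v,w$ lie in the relative interior of the same face of $\mathcal V(\nu)$. Then there is a $G$-equivariant $k$-isomorphism of perfect closures*
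$$S_v^{\rm perf}\cong S_w^{\rm perf}$$
*taking $\operatorname{in}_vh$ to $\operatorname{in}_wh$ for every $B$-eigenfunction $h\in K^*$. In particular, $S_v\cong S_w$ in characteristic zero.*

**Corollary B.** *Let $G/H$ be spherical, in any characteristic. Then $H_v(k)$ and $H_w(k)$ are conjugate if and only if $v,w$ lie in the relative interior of the same face of $\mathcal V$.*

The perfect closures cannot be omitted. In §4 we give a smooth reductive $H$ in characteristic $2$ for which the interior of $\mathcal V$ yields three nonconjugate subgroup schemes $H_v$.

For a complex linear algebraic group $H$ with maximal torus $T_H$, let $W_H$ be the image of $N_H(T_H)$ in $GL(\operatorname{Lie}T_H)$.

**Theorem C.** *For a complex spherical subgroup $H\subset G$, the following are equivalent.*

1. *$R_I\in\mathbb Z[z]$ for every $I$.*
2. *$W_H$ is generated by reflections.*

The main point is that (1) implies (2). The proof, in §5, is independent of §§2–4.

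## 2. Quoted results

The letter $q$ denotes a power of the characteristic, with $q=1$ in characteristic zero. A *$G$-algebra* is a commutative $k$-algebra with a rational $G$-action. An *eigenvector* is a nonzero $B$-eigenvector.

If $C$ is a $G$-algebra and a domain, every eigenvector of $\operatorname{Frac}C$ is a ratio of eigenvectors of $C$. This follows from the Lie–Kolchin theorem applied to the ideal of denominators.

**(F1)** ([Gr]; [Ti, Appendix D].) If $C\to C'$ is a surjection of $G$-algebras, every element of $C'^U$ has a $q$-th power, for some $q$, that lifts to $C^U$. If $C$ is finitely generated, so is $C^U$.

By taking components, such lifts can be chosen compatibly with weights and $G$-stable gradings.

**(F2)** ([Kn2]; [Kn3, §6]; [Ti, §§19–20].) Let $\Lambda$ be the group of weights of eigenvectors of $K$. Restriction to eigenvectors embeds $\mathcal V(\nu)$ as a convex polyhedron in an affine space under $\operatorname{Hom}(\Lambda,\mathbb Q)$. A geometric invariant valuation of a $G$-stable subfield of $K$ extends to a geometric invariant valuation of $K$.

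**(F3)** ([KnKu, Theorem 1.1 and Corollary 2.2].) Let $v$ be a valuation of $K$ of rational rank $\rho$. Suppose it is *Abhyankar*, meaning that its residue field has transcendence degree $\dim X-\rho$. Then its value group and residue field are finitely generated. Given finitely many nonzero elements of its valuation ring, there is a model on which the centre of $v$ is a regular point of codimension $\rho$, and these elements are units times monomials in a regular system of parameters.

The transcendence degree of $S_v$ is the sum of $\rho$ and the transcendence degree of the residue field. So $v$ is Abhyankar exactly when $\operatorname{trdeg}S_v=\dim X$, and then $S_v$ is finitely generated.

The next lemma is essentially due to Grosshans and Knop.

**Lemma 1.** *Let $C$ be a $G$-algebra and a domain, and let $0\ne f\in C$. There are finitely many eigenvectors $h_i\in C$ and integers $n_i\ge1$ such that:*

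*(a) $f$ is integral over the algebra generated by the $G$-translates of the $h_i$;*

*(b) $v(f)=\min_i v(h_i)/n_i$ for every invariant valuation $v$.*

*Proof.* Let $M$ be the span of $Gf$, and form the graded algebra $D=\bigoplus_{n\ge0}M^n$. By (F1), $D^U$ is generated by finitely many eigenvectors $h_i\in M^{n_i}$ with $n_i\geq 1$. Let $\mathfrak a$ be the radical of the ideal generated by their translates.

If $D/\mathfrak a\ne k$, it has an eigenvector of positive degree. A power of this eigenvector is nonzero and lifts to an element of $D^U$ of positive degree. Such an element lies in $\mathfrak a$, a contradiction.

Thus $D/\mathfrak a=k$. By the graded Nakayama lemma, $D$ is finite over the algebra generated by the translates of the $h_i$. So $f$ satisfies a homogeneous equation $f^N+c_1f^{N-1}+\dots+c_N=0$ over that algebra. This gives (a).

Put $\mu=\min v(h_i)/n_i$. Then $v(c_j)\ge j\mu$, so $v(f)\ge\mu$. Conversely, $h_i\in M^{n_i}$ gives $v(h_i)\ge n_iv(f)$. ∎

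## 3. Proof of Theorem A

Choose $a,b\in\mathcal V(\nu)$ such that $v$ and $w$ both have the form $(1-s)a+sb$ with $0<s<1$. We show that the perfect closure of the satellite field is locally constant along this open segment.

### 3.1. Reduction to an affine variety

By Sumihiro's theorem, we may replace $X$ by a birational model that is closed in the projectivization of a $G$-module. Let $A=\bigoplus A_d$ be its homogeneous coordinate ring. The group $G\times\mathbb G_m$ acts on $A$, and $(\operatorname{Frac}A)^{B\times\mathbb G_m}=K^B$.

By (F2), $a$ and $b$ extend to geometric invariant valuations of $\operatorname{Frac}A$. The segment joining the extensions restricts to the segment joining $a$ and $b$.

For an invariant extension $\hat v$ of $v$, we have $\operatorname{gr}_{\hat v}A=\bigoplus_d\operatorname{gr}_{\hat v}A_d$. Hence $S_v=(S_{\hat v})^{\mathbb G_m}$. Taking these invariants commutes with perfect closure, so it suffices to treat the cone.

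From now on, $K=\operatorname{Frac}A$ for a finitely generated $G$-algebra $A$.

### 3.2. The segment of valuations

For rational $s\in[0,1]$, let $v_s\in\mathcal V(\nu)$ equal $(1-s)a+sb$ on eigenvectors. Since $a$ and $b$ agree on $K^B$, there is a homomorphism $\ell:X^*(B)\to\mathbb Q$ such that
$$v_s(h)=a(h)+s\,\ell(\lambda)\tag{1}$$
for every eigenvector $h$ of weight $\lambda$.

Let $\Phi$ be the group of affine functions of $s$ with rational coefficients. By Lemma 1, for $0\ne f\in A$ the function $s\mapsto v_s(f)$ is the minimum of finitely many elements of $\Phi$.

Use this minimum to define $v_s$ also for irrational $s\in(0,1)$ and for $s=t\pm\varepsilon$. Here $t\in(0,1)$ is rational and $\varepsilon$ is a positive infinitesimal. Thus $v_{t\pm\varepsilon}$ records the value and a one-sided derivative at $t$. The valuation axioms pass to limits and to germs, so all these $v_s$ are invariant valuations.

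Call the irrational points and the points $t\pm\varepsilon$ *generic*. Evaluation at a generic point is injective on $\Phi$.

We abbreviate the subscript $v_s$ to $s$. Write $S_s\sim S_r$ if their perfect closures are $G$-isomorphic by a map matching the initial forms of all eigenvectors of $A$.

For an interval $J=[\alpha,\beta]\subset[0,1]$ with rational endpoints $\alpha<\beta$, define the $G$-algebra
$$\mathcal R_J=\bigoplus_{\phi\in\Phi}\{f\in A:\ v_s(f)\ge\phi(s)\text{ for all }s\in J\}.$$
This is a variant of the Rees algebras used by Popov [Po] and Grosshans [Gr]. Call $s$ *interior* to $J$ if $\alpha<s<\beta$; this includes $\alpha+\varepsilon$ and $\beta-\varepsilon$ when they are defined. For interior $s$, let
$$\pi_s:\mathcal R_J\to\operatorname{gr}_sA$$
send $f$ in degree $\phi$ to its class in degree $\phi(s)$.

**Lemma 2.**

*(a) The kernel of $\pi_s$ is independent of the interior point $s$. The quotient $R_J$ is a $\Phi$-graded domain.*

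*(b) The homogeneous components of an eigenvector of $R_J$ of weight $\lambda$ all have degrees of slope $\ell(\lambda)$.*

*(c) Every eigenvector of $\operatorname{gr}_sA$ has a $q$-th power in $\pi_s(R_J)$.*

*Proof.* First, a $G$-stable prime ideal is determined by the eigenvectors it contains. Indeed, suppose $\mathfrak p\not\subset\mathfrak p'$, and choose an eigenvector of $\mathfrak p/(\mathfrak p\cap\mathfrak p')$. Applying (F1) to $k+\mathfrak p\to(k+\mathfrak p)/(\mathfrak p\cap\mathfrak p')$ gives an eigenvector in $\mathfrak p\setminus\mathfrak p'$.

Let $\sum h_\phi\in\mathcal R_J$ be an eigenvector of weight $\lambda$. For $h_\phi\ne0$, the function $s\mapsto v_s(h_\phi)-\phi(s)$ is affine and nonnegative on $J$. If it vanishes at an interior point, it vanishes identically. So the condition $\pi_s(h_\phi)\ne0$ is independent of $s$, and by (1) it forces $\phi$ to have slope $\ell(\lambda)$.

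Distinct functions of the same slope have distinct values at $s$, so these nonzero images cannot cancel. Hence all the kernels contain the same eigenvectors, and they coincide. For generic $s$ the kernel is $\Phi$-homogeneous. This proves (a).

For (b), lift a $q$-th power of each component to an eigenvector of $\mathcal R_J$, and use the slope condition just obtained.

For (c), we may assume the eigenvector is homogeneous, because taking $q$-th powers is additive. Apply (F1) to the surjection $\bigoplus_m\{f\in A:v_s(f)\ge m\}\to\operatorname{gr}_sA$. A $q$-th power of the eigenvector is then $\operatorname{in}_sh$ for an eigenvector $h\in A$. By (1), this lies in $\pi_s(R_J)$. ∎

In characteristic zero, $\operatorname{gr}_sA$ is spanned by translates of eigenvectors. So every $\pi_s:R_{[0,1]}\to\operatorname{gr}_sA$ is an isomorphism, and Theorem A follows.

Assume from now on that the characteristic is positive. By Lemmas 1(a) and 2(c), every $\operatorname{gr}_sA$ with $0<s<1$ is integral over $R_{[0,1]}$. All the fields $S_s$ therefore have the same transcendence degree. It equals $\dim X$, since $v$ is geometric. So all these valuations are Abhyankar, and all the $S_s$ are finitely generated.

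### 3.3. Near a generic point

**Lemma 3.** *Let $s$ be generic. There is an interval $J$, with $s$ interior, such that $S_r\sim S_s$ for all irrational $r\in J$.*

*Proof.* Call $f\in K^*$ *$J$-linear* if $f=f'/f''$ with $f',f''\in A$ and with $r\mapsto v_r(f')$ and $r\mapsto v_r(f'')$ affine on $J$. Such an $f$ defines an element $[f]\in\operatorname{Frac}R_J$ with $\pi_r[f]=\operatorname{in}_rf$ for every interior $r$. Since $s$ is generic, any finite subset of $K^*$ is $J$-linear for a suitable small $J$ with $s$ interior. In particular, we can arrange that $\pi_s(\operatorname{Frac}R_J)=S_s$.

Let $\rho$ be the rational rank of $v_s$. Apply (F3) to $\rho$ elements with independent positive values, and pass to a small affine neighbourhood of the centre. We obtain a finitely generated algebra $D$ with fraction field $K$, on which $v_s\ge0$. The centre is a prime $\mathfrak m=(y_1,\dots,y_\rho)$ of height $\rho$, and the $v_s(y_i)$ are linearly independent over $\mathbb Q$.

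Choose a finite set $Z$ of nonzero algebra generators of $D$. Include the $y_i$, and elements $z_j$ lifting a transcendence basis of $D/\mathfrak m$. Shrink $J$ so that every $f\in Z$ is $J$-linear and $v_r(f)$ has constant sign, zero or positive, for interior $r$.

Let $r\in J$ be irrational. Then $v_r$ has a centre $\mathfrak m'\supset\mathfrak m$ on $D$. The $[z_j]$ are algebraically independent, since their images under $\pi_s$ are. As $\pi_r$ is injective, the residues of the $z_j$ at $v_r$ are algebraically independent too. Thus $\dim D/\mathfrak m'\ge\dim D/\mathfrak m$, and $\mathfrak m'=\mathfrak m$. Also, the $v_r(y_i)$ are positive real numbers, linearly independent over $\mathbb Q$.

For $0\ne f\in D$, write
$$f\equiv\sum_{|\gamma|<N}c_\gamma y^\gamma\pmod{\mathfrak m^N},\qquad c_\gamma\in(D\setminus\mathfrak m)\cup\{0\},$$
with $N\min_i v_r(y_i)>v_r(f)$. The nonzero terms have distinct values, so $\operatorname{in}_rf=\operatorname{in}_r(c_\gamma y^\gamma)$ for one $\gamma$.

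Hence the initial forms of the elements of $Z$ generate $S_r$. It follows that $S_r\cong\operatorname{Frac}R_J\cong S_s$. Eigenvectors are $J$-linear by (1), so their initial forms correspond. ∎

### 3.4. Crossing a rational point

**Lemma 4.** *For rational $t\in(0,1)$, we have $S_t\sim S_{t\pm\varepsilon}$.*

*Proof.* By symmetry we treat $t+\varepsilon$. Put $C=\operatorname{gr}_tA$. Define $u$ on homogeneous elements of $C$ by
$$v_{t+\varepsilon}(f)=v_t(f)+\varepsilon\,u(\operatorname{in}_tf),$$
and on other elements by the minimum over their components. Then $\operatorname{gr}_uC=\operatorname{gr}_{t+\varepsilon}A$, and $u$ is an invariant valuation of $S_t$. We show that, up to a purely inseparable extension, $u$ comes from a grading.

View $R=R_{[0,1]}$ as a subring of $C$, and grade it by slope. The value group of $v_{t+\varepsilon}$ is finitely generated. So after rescaling all the valuations we may assume $R=\bigoplus_{j\in\mathbb Z}R_j$. By Lemma 2(a), $u=j$ on $R_j\setminus\{0\}$.

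Put $F=\operatorname{Frac}R$, and let $L$ be its separable closure in the finite extension $S_t$. Let $E$ be the sum of all finite-dimensional rational $G$-submodules of $L$. This is a $G$-algebra, and it contains $C^{q_1}$ for some $q_1$. Thus
$$S_t^{q_1}\subset\operatorname{Frac}E\subset S_t.\tag{2}$$

*Gradings modulo $q$.* The field $F$ is the localization of $R$ at its nonzero $q$-th powers, which have degree $0$ modulo $q$. So $F$ is graded by $\mathbb Z/q$. Separability gives $L=L^q\otimes_{F^q}F$. Hence $L$ has the $G$-stable grading
$$L=\bigoplus_{i\in\mathbb Z/q}L_{i,q},\qquad L_{i,q}=L^q\cdot\sum_{j\equiv i\ (q)}R_j.$$
From this formula,
$$L_{i,qq'}\subset L_{i,q},\qquad (L_{i,q})^{q'}\subset L_{q'i,\,qq'}.\tag{3}$$
For $i\in\mathbb Z$, put $E_i=E\cap\bigcap_qL_{i,q}$.

*Eigenvectors are homogeneous.* Let $h\in E$ be an eigenvector of weight $\lambda$. It is a ratio of eigenvectors of $C$. By Lemma 2(c), some $h^{q'}$ is a ratio of eigenvectors of $R$. By Lemma 2(b), the number $j=q'\ell(\lambda)$ is an integer, $u(h^{q'})=j$, and $h^{q'}\in L_{j,qq'}$ for all $q$.

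By (3), a component of $h$ in $L_{i,q}$ can be nonzero only if $q'i\equiv j\pmod{qq'}$. Therefore
$$\ell(\lambda)\in\mathbb Z,\qquad h\in E_{\ell(\lambda)},\qquad u(h)=\ell(\lambda).\tag{4}$$

*The algebra $E$ is graded.* Let $f\in E$, and let $M$ be the span of $Gf$. Let $I$ be the finite set of integers of the form $\ell(\lambda)$, with $\lambda$ a weight of $M$.

If the projection of $M$ to $L_{i,q}$ is nonzero, it contains an eigenvector whose weight is a weight of $M$. By (4), $i$ is then congruent modulo $q$ to an element of $I$.

For large $q$, the elements of $I$ are distinct modulo $q$. So we can write uniquely $f=\sum_{i\in I}f_{i,q}$ with $f_{i,q}\in E\cap L_{i,q}$. By (3), these components are independent of large $q$, so they lie in the $E_i$. Hence $E=\bigoplus_iE_i$ is a $G$-stable algebra grading.

The lowest degree for this grading is an invariant valuation. It agrees with $u$ on eigenvectors by (4), and so on all of $E$ by Lemma 1(b). Therefore $\operatorname{gr}_uE\cong E$, equivariantly, with $\operatorname{in}_uh$ corresponding to $h$ for every eigenvector $h$. Finally, (2) gives
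$$S_{t+\varepsilon}^{q_1}\subset\operatorname{Frac}(\operatorname{gr}_uE)\subset S_{t+\varepsilon}.$$
Taking perfect closures here and in (2) proves the lemma. ∎

By Lemmas 3 and 4, every real $t\in(0,1)$ has a neighbourhood in which all irrational $r$ satisfy $S_r\sim S_t$. The irrationals are dense, so the class of $S_t$ is locally constant on $(0,1)$. It is therefore constant, which proves Theorem A. ∎

## 4. Spherical varieties in any characteristic

Let $X=G/H$ be spherical, with $H$ a subgroup scheme, and let $0\ne v\in\mathcal V$. The normal embedding $X\cup D$ attached to $v$ has two orbits [Kn1]. It is smooth, since its singular locus is $G$-stable and has codimension at least two. Let $N$ be the normal bundle of $D$, so that $k(N)=S_v$.

We first check that $H_v$ is defined. Use the cone $A$ of §3.1. A nonzero element of $S_v^B$ is a ratio of two eigenvectors of $\operatorname{gr}_{\hat v}A$ of the same weight. By (F1), the $q$-th powers of their homogeneous components lift to eigenvectors of $A$ of one weight. These lifts are proportional, so $S_v^B=k$.

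Thus $N$ has an open $G$-orbit. It is stable under dilations and maps onto $D$, so it is the complement of the zero section. We write it as $G/H_v$.

*Proof of Corollary B.* A $G$-isomorphism $S_v^{\rm perf}\cong S_w^{\rm perf}$ gives an equivariant, dominant, purely inseparable rational map from $G/H_v$ to a Frobenius twist of $G/H_w$. By homogeneity, this map is regular and bijective on $k$-points. Hence $H_v(k)$ and $H_w(k)$ are conjugate. With Theorem A, this proves one implication.

Conversely, suppose these groups are conjugate. The map $G/(H_v)_{\rm red}\to G/H_v$ is purely inseparable, and likewise for $w$. So $S_v^{\rm perf}\cong S_w^{\rm perf}$ equivariantly.

Suppose the faces differ. After exchanging $v$ and $w$ if necessary, there is an eigenvector $h\in K$ on which all of $\mathcal V$ is nonnegative, with $v(h)=0<w(h)$.

Minus the top degree on $\operatorname{gr}_wK$ is an invariant valuation of $S_w$, and it is negative on $\operatorname{in}_wh$. Transport it to a valuation $u$ of $S_v$. Eigenvectors of equal weight are proportional, so $u(\operatorname{in}_vh)<0$. Then
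$$\tilde v(f)=v(f)+\varepsilon\,u(\operatorname{in}_vf)$$
is an invariant valuation of $K$ with $\tilde v(h)<0$.

Write $h=f/f'$ with $f,f'\in A_d$. Blow up the base ideals of the linear systems spanned by $Gf$ and $Gf'$, and normalize. This gives a complete normal $G$-model on which these ideals define $G$-stable Cartier divisors $Z$ and $Z'$.

At any point of this model, a general translate $gh$ is a local equation of $Z-Z'$. Since $\mathcal V$ is nonnegative on $h$, the divisor $Z-Z'$ is effective. At the centre of $\tilde v$ we then get $\tilde v(h)=\tilde v(gh)\ge0$, a contradiction. ∎

**Example: perfect closures are necessary.** Let $\operatorname{char}k=2$. The variety $Y$ of matrices
$$\begin{pmatrix}z&x\\y&z+1\end{pmatrix},\qquad z^2+z=xy,$$
is, under conjugation, the quotient of $SL_2$ by its diagonal torus. The upper root subgroup acts by
$$(x,y,z)\mapsto(x+c+c^2y,\ y,\ z+cy),\qquad c\in k.\tag{5}$$
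The lower root subgroup acts by the same formula with $x$ and $y$ exchanged. The free involution $\iota:z\mapsto z+1$ commutes with $SL_2$.

Put $G=SL_2\times SL_2$ and $X=(Y\times Y)/(\iota,\iota)$. Then $X=G/H$ is spherical, and $H$ is smooth with a torus as identity component. This is the characteristic $2$ form of the example of [BP]. With $z=z_1+z_2$,
$$k[X]=k[x_1,y_1,x_2,y_2,z]/(z^2+z+x_1y_1+x_2y_2).$$

For positive rationals $d_1,d_2$, give $x_i,y_i$ degree $d_i$, and give $z$ degree $\max(d_1,d_2)$. By (5), the resulting filtration is $G$-stable. Its associated graded algebra has the single relation
$$z^2=x_1y_1\ \ (d_1>d_2),\qquad z^2=x_2y_2\ \ (d_1<d_2),\qquad z^2=x_1y_1+x_2y_2\ \ (d_1=d_2).$$
Each of these algebras is a domain, so minus the degree is an invariant valuation. The eigenvectors $y_1,y_2$ have independent weights. These valuations therefore fill an open quadrant, which lies in the interior of $\mathcal V$.

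By (5), the positive root vector in the Lie algebra of the $i$-th factor acts on the graded algebra as $y_i\partial_z$ if $d_i=\max(d_1,d_2)$, and as zero otherwise. So the three cases give pairwise nonisomorphic $G$-varieties $G/H_v$.

## 5. Proof of Theorem C

In this section $k=\mathbb C$, and $K$ denotes an algebraic subgroup of $G$.

### 5.1. Molien series

Put $\mathfrak t_K=\operatorname{Lie}T_K$. The finite group $W_K$ preserves a lattice in $\mathfrak t_K$. It does not change when $K$ is replaced by a maximal reductive subgroup. Conjugacy of maximal tori in a centralizer gives:

$(*)$ If $n\in K$ normalizes a subtorus $S\subset T_K$, then its action on $S$ is induced by an element of $W_K$.

The Hilbert series of $\mathbb C[\mathfrak t_K]^{W_K}$ is
$$F_K(z)=\frac1{|W_K|}\sum_{w\in W_K}\frac1{\det(1-zw)}.$$
By [BP, Theorem 1(a)], $F_K(z)=F_G(z)\,z^{\dim G/K}P_{G/K}(1/z)$. Since $\dim H_I=\dim H$, we get
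$$R_I=F_{H_I}/F_H.\tag{6}$$

**Proof that (2) implies (1).** By [BM, Lemma 7.2], a maximal reductive subgroup $K$ of $H_I$ is conjugate to a subgroup of $H$. We may assume $K\subset H$ and $T_K\subset T_H$. By $(*)$, restriction makes $\mathbb C[\mathfrak t_K]^{W_K}$ a finite graded module over $\mathbb C[\mathfrak t_H]^{W_H}$. If $W_H$ is a reflection group, the latter is a polynomial ring. A finite graded free resolution then gives $F_{H_I}/F_H\in\mathbb Z[z]$. ∎

For the converse, fix a complete regular embedding $\overline X$ of $G/H$; see [BP, Introduction]. It is smooth, its orbit closures are transversal intersections of boundary divisors, and the normal bundle of each orbit has an open orbit.

**Lemma 5.** *If $G/K\subset\overline X$ is an orbit of codimension $c$, then $F_K=F_{H_I}/(1-z)^c$ for some $I$.*

*Proof.* We may assume $c>0$. The action on the normal space gives an exact sequence $1\to K'\to K\to(\mathbb C^*)^c\to1$. Blow up the orbit closure. The punctured normal bundle of the exceptional divisor equals the punctured normal bundle of the centre. So $K'$ is a satellite.

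We have $K=K'T_K$, and $(T_K\cap K')^0$ is a maximal torus of $K'$. The group $W_K$ acts trivially on $\mathfrak t_K/\mathfrak t_{K'}$. Restriction therefore embeds it in $W_{K'}$, and this map is onto by $(*)$. The formula follows. ∎

### 5.2. An orbit on which the poles do not cancel

For $\zeta\in\mathbb C^*$, let $m_K(\zeta)$ be the largest multiplicity of $\zeta$ as an eigenvalue of an element of $W_K$. Let $o_K(\zeta)$ be the order of the pole of $F_K$ at $\zeta$, counted negatively at a zero.

For roots of unity, both numbers depend only on the order of $\zeta$, because $W_K$ preserves a lattice. We have $o_K(\zeta)\le m_K(\zeta)$. Cancellation in Molien's formula can make the inequality strict.

**Proposition 6.** *Let $\zeta=e^{2\pi i/d}$ with $d\ge2$. Let $m$ be the maximum of $m_K(\zeta)$ over all stabilizers $K$ in $\overline X$. If $O=Gx\cong G/K$ has minimal dimension among the orbits attaining $m$, then $o_K(\zeta)=m$.*

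The proof uses the eigenspace method of Springer [Sp]. The tori $S$ below are analogues of the $\Phi_d$-tori of Broué and Malle [BrM].

*Proof.* Write $K=K^u\rtimes K^r$, with $K^u$ the unipotent radical and $T_K\subset K^r$. By Borel–Tits [BT], there is a parabolic subgroup $Q\supset K$ with $K^u\subset Q^u$. Choose a Levi subgroup $L$ of $Q$ containing $K^r$. These choices are fixed throughout.

Let $w\in W_K$ have the eigenvalue $\zeta$ with multiplicity $m$, and let $n\in K^r$ represent it. The sum $\mathfrak s$ of its eigenspaces for primitive $d$-th roots of unity is the Lie algebra of a subtorus $S\subset T_K$. Put
$$M=Z_G(S),\qquad L_S=M\cap L,\qquad K_S=M\cap K^r.$$
These groups are reductive and normalized by $n$. The first two are connected, and $n^d\in L_S$. By $(*)$ and the minimality of $O$:

$(\dagger)$ No point of $\overline O\setminus O$ is fixed both by $S$ and by an element of $Mn$.

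*Step 1: $M\cap K$ contains a maximal unipotent subgroup of $M$.*

The fixed points of a torus in a homogeneous space form finitely many orbits of its centralizer, each open and closed in the fixed locus. This follows by comparing tangent spaces. In particular, $Y=Mx$ is closed in $O$. Applying the same fact to the finitely many orbits in $O$ of a Borel subgroup containing $S$ shows that $Y$ is $M$-spherical.

The element $n$ acts on $Y$. It acts on the valuation cone of $Y$ linearly, as one sees by multiplying $n$ by an element of $M$ so that it normalizes a Borel subgroup of $M$. This action has finite order, since $n^d\in M$.

Suppose $n$ fixes a nonzero valuation in this cone. Its centre in $\overline Y$ is stable under $M$ and $n$, and lies in $\overline Y\setminus Y\subset\overline O\setminus O$. Since $\overline Y$ has finitely many $M$-orbits, the centre has a dense $M$-orbit, which is $n$-stable. Any point of that orbit is fixed by $S$ and by an element of $Mn$. This contradicts $(\dagger)$.

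The average of an interior point of the cone under the powers of $n$ is fixed and interior. So $0$ is interior, and the cone is the whole vector space. By [Kn1, Corollary 6.2], this is equivalent to the assertion of Step 1.

*Step 2: an $n$-stable torus without fixed directions.*

The group $M\cap Q$ is parabolic in $M$, with Levi subgroup $L_S$. The maximal unipotent subgroup from Step 1 lies in $M\cap Q$. So it contains $M\cap Q^u$ and projects onto a maximal unipotent subgroup of $L_S$.

This projection lies in $K_S$. Being reductive, $K_S$ must contain the derived group of $L_S$. Hence $\mathbb T=L_S/K_S$ is a torus. Its dimension
$$a=\operatorname{rk}G-\operatorname{rk}K$$
is independent of $w$. Moreover $M\cap K=K_S(M\cap Q^u)$. So $L_Sx\cong\mathbb T$ is a fibre of $Y\to M/(M\cap Q)$, and is closed in $O$.

The element $n$ acts on $\mathfrak a=\operatorname{Lie}\mathbb T$, preserving a lattice, and $n^d$ acts trivially. We claim that $1$ is not an eigenvalue. Otherwise there is an $n$-fixed cocharacter $\lambda$ of $Z(L_S)^0$ with nontrivial image in $\mathbb T$. Then $\lim_{t\to0}\lambda(t)x$ lies in $\overline O\setminus O$ and is fixed by $S$ and $n$, contrary to $(\dagger)$.

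It follows that
$$e^{-ia\theta/2}\det(1-e^{i\theta}n\mid\mathfrak a)>0\qquad\text{for }0\le\theta<2\pi/d.\tag{7}$$
Indeed, an eigenvalue $-1$ contributes $2\cos(\theta/2)$. A pair $e^{\pm i\alpha}$, with $2\pi/d\le\alpha<\pi$, contributes $2\cos\theta-2\cos\alpha$.

*Step 3: the contribution of one coset.*

Let $W_S\subset W_K$ be the pointwise stabilizer of $\mathfrak s$, and put
$$\Psi_w(z)=\frac1{|W_S|}\sum_{y\in wW_S}\frac1{\det(1-zy\mid\mathfrak t_K)}.$$
By Step 2, $T=T_KZ(L_S)^0$ is an $n$-stable maximal torus of $L_S$ and of $L$, and $\mathfrak t/\mathfrak t_K=\mathfrak a$. The Weyl group $W_{L_S}$ acts trivially on $\mathfrak a$ and has representatives in $K_S$. So restriction to $\mathfrak t_K$ identifies it with $W_S$. In particular, $W_S$ is a reflection group.

Choose basic invariants $f_j$ of $W_{L_S}$ on $\mathfrak t$, of degrees $e_j$, with $f_j\circ n=\epsilon_jf_j$. The twisted Molien formula gives
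$$\Psi_w(z)=\det(1-zn\mid\mathfrak a)\prod_j(1-\epsilon_jz^{e_j})^{-1}.$$

Let $\xi$ be a general vector in the $\zeta^{-1}$-eigenspace of $w$. A root of $L$ vanishing on this eigenspace vanishes on its Galois conjugates, and hence on $\mathfrak s$. The stabilizer of $\xi$ in $W_L$ is therefore $W_{L_S}$. So
$$\mathfrak t/W_{L_S}\to\mathfrak t/W_L$$
is étale at the image of $\xi$.

The linear map $\zeta n$ fixes $\xi$ and acts compatibly on both quotients. In the coordinates given by basic invariants, both actions are diagonal. The eigenvalues are $\epsilon_j\zeta^{e_j}$ on the first quotient. Since $n\in L$, they are $\zeta^{d_j}$ on the second, where the $d_j$ are the degrees of $W_L$. Comparing tangent spaces, we may reindex so that $\epsilon_j\zeta^{e_j}=\zeta^{d_j}$.

Each ratio $(1-z^{d_j})/(1-\epsilon_jz^{e_j})$ then tends to $1$ or to $d_j/e_j$ as $z\to\zeta$. Consequently
$$\Psi_w(z)=c_w(z)\,\det(1-zn\mid\mathfrak a)\,F_L(z),\tag{8}$$
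where $c_w$ is regular at $\zeta$ and $c_w(\zeta)>0$.

The pole of $\Psi_w$ at $\zeta$ has order exactly $m$. To see this, choose a complement to $\mathfrak s$ in $\mathfrak t_K$ stable under $w$ and $W_S$. Then $\Psi_w$ is $\det(1-zw\mid\mathfrak s)^{-1}$ times a twisted Molien series of a reflection group. The latter is the reciprocal of a polynomial and has no zeros. So the order is at least $m$, and it is at most $m$ by the definition of $m$.

*Step 4: the contributions do not cancel.*

Put $\gamma_w=\lim_{z\to\zeta}(1-z/\zeta)^m\Psi_w(z)$, which is nonzero. Let $w'$ be another element in which $\zeta$ has multiplicity $m$. The function $F_L$ and the integer $a$ are the same for $w$ and $w'$. Letting $z=e^{i\theta}$ with $\theta\uparrow2\pi/d$, we obtain from (7) and (8) that $\gamma_w/\gamma_{w'}$ is a positive real number.

Every element of $wW_S$ has the eigenvalue $\zeta$ with multiplicity exactly $m$, and so determines the same torus $S$. These cosets therefore partition the set of elements of multiplicity $m$.

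Thus $F_K$ is a positive linear combination of the $\Psi_w$, plus terms whose poles at $\zeta$ have order less than $m$. The leading coefficients cannot cancel, so $o_K(\zeta)=m$. ∎

### 5.3. Proof that (1) implies (2)

Suppose every $R_I$ is a polynomial. By (6) and Lemma 5, $o_H(\zeta)\ge o_K(\zeta)$ for every stabilizer $K$ in $\overline X$ and every $\zeta\ne1$. We deduce that
$$o_H(\zeta)\ge m_H(\zeta)\qquad\text{for all }\zeta\in\mathbb C^*.\tag{9}$$
For $\zeta=1$, this is clear from Molien's formula. For other roots of unity, it follows from Proposition 6. For all remaining $\zeta$ we have $m_H(\zeta)=0$, and we take $G/K$ to be a closed orbit. Then $K$ is parabolic, so $F_K$ is the reciprocal of a polynomial and $o_K(\zeta)\ge0$.

Let $W_0\subset W_H$ be the subgroup generated by all reflections, and let $F_0$ be its Molien series. Its pole at $\zeta$ has order at most $m_H(\zeta)$. By (9), $\Theta=F_0/F_H$ is a polynomial, and $\Theta(0)=1$. Since $F_0$ has no zeros, the zeros of $\Theta$ are poles of $F_H$. They are therefore roots of unity.

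Let $r=\operatorname{rk}H$, and let $N$ be the number of reflections in $W_H$. Near $z=1$, both $|W_H|(1-z)^rF_H$ and $|W_0|(1-z)^rF_0$ equal
$$1+N\,\frac{1-z}{1+z}+O\big((1-z)^2\big).$$
Hence $\Theta(1)=[W_H:W_0]$ and $\Theta'(1)=0$. Summing over the zeros $\alpha$ of $\Theta$, with multiplicity, gives
$$0=\operatorname{Re}\frac{\Theta'(1)}{\Theta(1)}=\sum_\alpha\operatorname{Re}\frac1{1-\alpha}=\frac{\deg\Theta}2.$$
So $\Theta=1$ and $W_H=W_0$. This proves Theorem C. ∎

### 5.4. Examples

For $O_n\subset GL_n$ and for $S(O_{2a}\times O_{2b+1})\subset SO_{2a+2b+1}$, the group $W_H$ is a product of groups of signed permutations. So the conjecture holds for these disconnected subgroups, in every rank.

For $S(O_{2a}\times O_{2b})\subset SO_{2a+2b}$ with $a,b\ge1$, the group $W_H$ consists of the pairs of signed permutations with an even total number of sign changes. Its reflections generate $W(D_a)\times W(D_b)$, which has index two. So the conjecture fails for all these symmetric spaces. The case $a=b=1$ is the example of [BP].

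For the normalizer of $S(GL_n\times GL_n)$ in $SL_{2n}$, with $n\ge2$, the reflections of $W_H=S_n\wr S_2$ generate only $S_n\times S_n$. The conjecture fails here too.
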